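\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
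\DeclareMathOperator{\Spec}{Spec}

\title{Wild cyclic covers in any dimension and $\ell$-adic images of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an invertible function on a variety of any dimension over a $p$-adic field, and consider a cyclic cover $y^d = f$ with $p \mid d$. We express the action of inertia on the wild eigenspaces of its $\ell$-adic cohomology ($\ell \neq p$) through a product of powers of Coxeter transformations. There is one factor for each sufficiently deep cluster of \emph{critical values} of $f$, and the exponents are relative depths. The formula holds with integral coefficients and for every reduction type. It requires a tameness condition on $f$, which holds for a positive proportion of primes $\ell$ once $p$ is large compared with the Betti numbers of a general fiber. For every $p$, including $p = 2$, we also determine the inertia action for cyclic covers of $\proj^n$ branched along pairs of nearby hyperplanes. No semistable model of the cover is used.
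\end{abstract}

\maketitle

\section{Introduction} \label{sec intro}

Let $K$ be a finite extension of the completed maximal unramified extension of $\qq_p$. We write $v : K^\times \twoheadrightarrow \zz$ for its valuation, $\pi$ for a uniformizer, $k = \bar{\ff}_p$ for its residue field, and $\cc_K$ for a completed algebraic closure. The absolute Galois group of $K$ is its inertia group $I_K$. Fix compatible primitive roots of unity $\zeta_m$. These define the tame character $\theta : I_K \to \prod_{q \neq p} \zz_q$ by $\sigma(\pi^{1/m}) = \zeta_m^{\theta(\sigma)} \pi^{1/m}$ for $p \nmid m$. Let $\ell \neq p$ be a prime, and let $\Lambda$ be the ring of integers of a finite extension of $\qq_\ell$, with maximal ideal $\fm$ and residue field $\ff$. All cohomology groups and monodromy groups below are geometric.

\subsection{Cyclic covers and the associated $\ell$-adic Galois actions} \label{sec intro covers}

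Let $e$ be a multiple of $p$ with $\zeta_e \in K$, and let $\chi : \boldsymbol{\mu}_e \to \Lambda^\times$ be injective. We denote by $\cL_\chi$ the Kummer sheaf on $\Gm$ on whose stalk at $z \in K^\times$ inertia acts by
\[
\kappa_z(\sigma) = \chi\big(\sigma(z^{1/e}) / z^{1/e}\big).
\]
Given a variety $U / K$ and a morphism $f : U \to \Gm$, we study the representations
\[
\rho_\chi : I_K \to \mathrm{Aut}\big(H^i_c(U, f^*\cL_\chi)\big).
\]
After inverting $\ell$, these are the eigenspaces, for characters of order $e$, in the cohomology of a cover $y^d = f$ with $e \mid d$. When $d$ is a power of $p$, they make up all of the cohomology which does not come from $U$.

A good deal is known for curves. When $p \nmid d$, the action of inertia is described by the clusters of branch points; see \cite{BW, DDMM, LP}. When $p \mid d$, these clusters in general do not even determine the toric rank \cite{FY}. Yelton \cite{Y} showed that they do suffice for split degenerate superelliptic curves of prime degree. Using Mumford uniformization, he wrote an element of inertia as a product of transvections indexed by clusters, with exponents given by relative depths corrected by multiples of $\frac{p v(p)}{p-1}$. The potentially degenerate curves are characterized in \cite{Y2}.

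We look for a formula of this shape with no restriction on the dimension or the reduction type. The clusters that we use consist of critical values rather than branch points. For curves, the role of critical points in wild reduction appears in the work of Coleman and McCallum on Fermat quotients \cite{CM} and of Lehr on covers with few equidistant branch points \cite{Le}.

\subsection{Critical values and cluster data} \label{sec intro clusters}

Put
\[
\lambda = e(1 - \zeta_p), \qquad c = v(\lambda) = v(e) + \tfrac{v(p)}{p-1},
\]
so that $c = \frac{p v(p)}{p-1}$ when $e = p$. For $z \in K^\times$, let $D(z)$ be the closed analytic disc $\{t : v(t/z - 1) \geq c\}$. Two such discs are equal or disjoint.

Let $Z$ be a non-empty finite subset of $\Gm$ outside which all the sheaves $R^j f_! \ff$ are locally constant. We call its elements \emph{critical values}. We assume that $Z \subset K^\times$, as can be arranged by a finite extension of $K$.

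\begin{dfn} \label{dfn tame}
We call $f$ \emph{tame near $Z$} if, for all $j$ and all $z \in Z$, the monodromy group of $R^j f_! \ff$ on $D(z) \smallsetminus Z$ has order prime to $p$.
\end{dfn}

This condition concerns the fibers of $f$ only. The cover itself is always wild. Remark \ref{rmk tame} lists situations in which the condition is automatic.

\begin{dfn} \label{dfn cluster}
A \emph{cluster} is a non-empty intersection of $Z$ with a disc. A cluster $\fs$ with at least two elements is \emph{deep} if
\[
\delta(\fs) := \min_{z, z' \in \fs} v(z/z' - 1) - c
\]
is positive. For a deep cluster $\fs$, put $m_\fs = \delta(\fs) - \delta(\fs')$, where $\fs'$ is the smallest deep cluster properly containing $\fs$. If there is no such $\fs'$, put $m_\fs = \delta(\fs)$.
\end{dfn}

For $z \in Z$, let $\delta_z$ be the sum of the $m_\fs$ over the deep clusters containing $z$. Let $\tau_z$ be the tangential base point at $z$ given by the vector $\lambda z \pi^{\delta_z}$. Write $\cK = Rf_!\Lambda$, and write $\fib$ for the cone shifted by $[-1]$. Having fixed the degree $i$, we define the nearby and vanishing cohomology at $z$ by
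\begin{equation} \label{eq phi}
\psi_z = H^{i-1}(\cK_{\tau_z}), \qquad \phi_z = H^i\big(\fib(\cK_z \to \cK_{\tau_z})\big).
\end{equation}
They are related by the canonical map $\can_z : \psi_z \to \phi_z$ and the variation $\var_z : \phi_z \to \psi_z$. We write $\varepsilon_z$ for the action of $I_K$ on $\phi_z$.

Suppose that in each disc $D = D(z)$ we are given a base point $t_D$ and \'etale paths $\gamma_z$ from $t_D$ to the $\tau_z$ for $z \in Z \cap D$. The paths identify these $\psi_z$ with $H^{i-1}_c(f^{-1}(t_D), \Lambda)$. For a deep cluster $\fs$ and a point $z \in \fs$, we then have the Picard--Lefschetz operator
\[
R_{\fs, z} : x \mapsto x + \sum_{z' \in \fs} \can_{z'} \var_z (x_z) \quad \text{on} \quad \bigoplus_{z' \in Z} \phi_{z'}.
\]
If $\fs = \{z_1 < \dots < z_r\}$ is ordered, its \emph{Coxeter transformation} is $M_\fs = R_{\fs, z_1} \cdots R_{\fs, z_r}$.

\subsection{Main results} \label{sec intro main}

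\begin{thm} \label{thm main}
Let $U / K$ be any variety, and let $f : U \to \Gm$ be tame near $Z$. Order $Z$ and choose a distinguished system of paths $\gamma_z$ in each disc as in Proposition \ref{prop Dehn}. For every $i$, there is an isomorphism of $\Lambda$-modules $H^i_c(U, f^*\cL_\chi) \cong \bigoplus_{z \in Z} \phi_z$ under which each $\sigma \in I_K$ acts by
\begin{equation} \label{eq main}
\rho_\chi(\sigma) = \Big( \prod_{\fs \text{ deep}} M_\fs^{-m_\fs \theta(\sigma)} \Big) \circ \bigoplus_{z \in Z} \kappa_z(\sigma)\, \varepsilon_z(\sigma).
\end{equation}
In the product, each cluster is placed to the left of the clusters that it contains.
\end{thm}

The transformations attached to disjoint clusters commute. The proof shows that each $M_\fs$ has pro-order prime to $p$, so the product is well defined.

\begin{rmk} \label{rmk tame}
The function $f$ is tame near $Z$ in each of the following cases.
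\begin{enumerate}[(a)]
\item The order of $\ell$ modulo $p$ exceeds $b$, where $b$ bounds the compactly supported mod-$\ell$ Betti numbers of a general fiber. Indeed, we then have $p \nmid \#\mathrm{GL}_b(\ff_\ell)$. For polynomials of given degree in a given number of variables, $b$ may be chosen independently of $f$ and $\ell$. If $p > b + 1$ and $\ell$ is a primitive root modulo $p$, the theorem therefore applies to \emph{all} such polynomials, however bad their reduction.
\item The variety $U$ is a smooth connected curve and $f$ is non-constant of degree less than $p$. Here every $\ell \neq p$ is allowed.
\item The local monodromies at the points of $Z$ have order prime to $p$, and $e$ is divisible by a large enough power of $p$.
\end{enumerate}
\end{rmk}

\begin{rmk} \label{rmk Morse}
Suppose in addition that $p$ is odd, that $U$ is smooth of dimension $i$, and that $f$ is proper with exactly one critical point, which is non-degenerate, over each $z \in Z$. By the Picard--Lefschetz formula \cite[XV]{SGA7}, each $\phi_z$ is free of rank $1$, each $\varepsilon_z$ has order at most $2$, and $\can_{z'} \var_z$ is up to sign the intersection number of two vanishing cycles. Apart from the characters $\kappa_z \varepsilon_z$, formula (\ref{eq main}) then involves only the cluster data and this intersection matrix.
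\begin{enumerate}[(a)]
\item Wild inertia acts by $\bigoplus_z \kappa_z$, so the Swan conductor of $\rho_\chi$ is the sum of those of the $\kappa_z$.
\item If there is no deep cluster, then $\rho_\chi$ has finite image.
\item As a test, take $f = (x - \eta^2)(1 - x)/x$ with $v(\eta) > 0$. The critical values $(1 \pm \eta)^2$ form a deep cluster exactly when $v(\eta) > c$. In that case we have $m_\fs = v(\eta) - c$ and $M_\fs = \left(\begin{smallmatrix} -1 & 2 \\ -2 & 3 \end{smallmatrix}\right)$. Hence $M_\fs^{-m_\fs} - 1$ is $2v(\eta) - 2c$ times a primitive nilpotent matrix. For $e = p$, this is the exponent that \cite{Y} attaches to the cluster of branch points $\{0, \eta^2\}$. The example also shows that the threshold $c$ is exact.
\end{enumerate}
\end{rmk}

Our second result has no tameness hypothesis. It concerns a higher-dimensional analog of the curves in \cite{Y}, whose branch points come in nearby pairs with opposite exponents. Let $1 \leq n \leq 2h$, and let $a_0, b_0, \dots, a_h, b_h$ be linear forms on $\proj^n_K$. Let $U$ be the complement of the hyperplanes that they define. For $0 \leq i \leq h$, choose $e_i, \chi_i, \lambda_i, c_i$ as above, and put
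\[
\cL = \bigotimes_{i = 0}^h (b_i/a_i)^* \cL_{\chi_i}, \qquad q_i = (b_i - a_i)/\lambda_i.
\]
These sheaves are the ones arising from covers $y^d = \prod_i (b_i/a_i)^{n_i}$. For a set of indices $I$, we write $a_I$ for the list $(a_i)_{i \in I}$, and similarly for other families.

\begin{dfn} \label{dfn separated}
The pairs $(a_i, b_i)$ are \emph{separated} if, for all disjoint $I, J$ with $\#I + 2\#J = n + 1$, the determinant $\det(a_I, a_J, q_J)$ is non-zero and
\[
v\big(\det(a_{I \smallsetminus I'}, q_{I'}, a_J, q_J)\big) > v\big(\det(a_I, a_J, q_J)\big) \quad \text{for all } \varnothing \neq I' \subseteq I.
\]
\end{dfn}

Let $E$ be the free $\Lambda$-module on $u_0, \dots, u_h$, and write $u_I$ for the wedge product of the $u_i$ with $i \in I$ in increasing order. Let $\partial$ denote contraction with the linear form $u_i \mapsto 1$. Put $E_0 = \ker(\partial : E \to \Lambda)$ and $\bar{E} = E / \Lambda(u_0 + \dots + u_h)$. The elements $\partial u_I$ with $\#I = r + 1$ span $\bigwedge^r E_0$. For $\#I + \#J = n + 1$, put
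\[
m(I, J) = v\big(\det(a_I, b_J)\big) - \sum_{i \in I \cap J} c_i.
\]

\begin{thm} \label{thm pairs}
Let $p$ be any prime, and suppose that the pairs $(a_i, b_i)$ are separated. Let $A$ be the union of the hyperplanes $a_i = 0$, and let $B$ be the union of the hyperplanes $a_i + q_i = 0$.
\begin{enumerate}[(a)]
\item The groups $H^i_c(U, \cL)$ vanish for $i \neq n$, and there is an isomorphism of $\Lambda[I_K]$-modules
\[
H^n_c(U, \cL) \cong H^n(\proj^n \smallsetminus A, B \smallsetminus A; \Lambda).
\]
\item This module has an increasing $I_K$-stable filtration with $\gr_r \cong \bigwedge^r E_0 \otimes \bigwedge^{n-r} \bar{E}$, and $I_K$ acts trivially on each $\gr_r$. For $I = \{i_0 < \dots < i_r\}$ and $\#J = n - r$, the map $\gr_r \to \gr_{r-1}$ induced by $\sigma - 1$ is given by
\begin{equation} \label{eq pairs}
\partial u_I \otimes u_J \mapsto \theta(\sigma) \sum_{j \notin J} \sum_{\nu = 0}^r (-1)^\nu\, m(I \smallsetminus \{i_\nu\}, J \cup \{j\})\ \partial u_{I \smallsetminus \{i_\nu\}} \otimes (u_j \wedge u_J).
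\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
The relative cohomology in (a) is that of a pair of hyperplane arrangements, as in the theory of Aomoto polylogarithms. Its graded pieces and their extension classes are well known \cite{BGSV, Du}; the new assertion is the isomorphism in (a). For example, suppose that $q_i = \pi^{d_i} q_i'$ with $d_i > 0$, where the forms $a_i, q_i'$ are integral and in general position modulo $\pi$. Then the pairs are separated and $m(I, J) = \sum_{i \in I \cap J} d_i$. Taking $h = n$ and $e_i = p = 2$ gives Calabi--Yau double covers of $\proj^n$ in residue characteristic $2$.
\end{rmk}

\begin{rmk}
Our theorems do not contain the main theorem of \cite{Y}. That theorem allows $\ell$ to be the residue characteristic, and it allows configurations of branch points which are not separated in our sense. We also do not know how to remove the tameness hypothesis from Theorem \ref{thm main}.
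\end{rmk}

\subsection{Outline of the paper}

In \S\ref{sec background} we recall the analytic tools and show that $\cL_\chi$ reduces to an Artin--Schreier sheaf on each disc $D(z)$. In \S\ref{sec thimbles} we compute the action of inertia on the \emph{untwisted} cohomology of such a disc relative to a point; this is where the Coxeter transformations arise. In \S\ref{sec comparison} we show that twisting by $\cL_\chi$ has the same effect on inertia modules as passing to relative cohomology. Theorem \ref{thm main} is deduced in \S\ref{sec proof} by localizing the cohomology to the discs $D(z)$, in the spirit of Laumon's stationary phase \cite{La}. Theorem \ref{thm pairs} is proved in \S\ref{sec pairs} by applying the comparison of \S\ref{sec comparison} to one pair at a time.

\section{Background on analytic discs and Kummer sheaves} \label{sec background}

\subsection{\'Etale cohomology of Berkovich spaces}

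We use the following results of Berkovich, for finite coefficients of order prime to $p$. Statements with coefficients in $\Lambda$ are obtained by taking limits over the rings $\Lambda/\fm^N$.

\begin{enumerate}[(B1)]
\item Cohomology with compact support of constructible sheaves commutes with analytification. Base change and the projection formula hold for proper morphisms and arbitrary sheaves \cite[\S7.1, \S7.7]{Be93}.
\item Let $\mathcal{Y}$ be a scheme of finite type over $\cO_K$, let $\cK$ be a constructible complex on its generic fiber, and let $\Psi\cK$ be the complex of nearby cycles. For an open subset $W$ of the special fiber, $R\Gamma(W, \Psi\cK)$ is the cohomology of $\cK$ on the analytic domain of points reducing into $W$ \cite[\S4, \S5]{Be94}.
\item Over $\cc_K$, a finite \'etale Galois cover of degree prime to $p$ is trivial on a disc and is of Kummer type on an annulus. A one-dimensional affinoid has no cohomology with constant coefficients in degrees $\geq 2$ \cite[\S6.1, \S6.3]{Be93}.
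\end{enumerate}

On $D = D(z)$ we use the coordinate $s$ defined by $t = z(1 + \lambda s)$. It identifies $D$ with the closed unit disc. We write $\Psi_D$ for the nearby cycles on the corresponding affine line $\aff^1_k$. For $t \in D(K)$, we put
\[
H^i(D, t; \cK) = H^i\big(\fib(R\Gamma(D, \cK) \to \cK_t)\big).
\]

\subsection{Reduction of the Kummer sheaf}

The next lemma is the usual degeneration of Kummer theory to Artin--Schreier theory.

\begin{lemma} \label{lemma Kummer}
On $D = D(z)$, the sheaf $\kappa_z^{-1} \otimes \cL_\chi$ extends to a lisse sheaf on the formal affine line over $\cO_K$. Its special fiber is a non-trivial Artin--Schreier sheaf $\cL_{\mathrm{AS}}$ attached to the cover $\xi - \xi^p = s$.
\end{lemma}

\begin{proof}
Both $\lambda$ and $p\lambda/e = p(1 - \zeta_p)$ have valuation greater than $\frac{v(p)}{p-1}$. Hence
\[
G(s) := \exp\big(\tfrac{p}{e} \log(1 + \lambda s)\big) = 1 + p(1 - \zeta_p) g(s)
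\]
with $g \in \cO_K\langle s \rangle$ and $g \equiv s \pmod \pi$. As $G^{e/p} = 1 + \lambda s$, the $\boldsymbol{\mu}_e$-torsor $y^e = 1 + \lambda s$ is induced from the $\boldsymbol{\mu}_p$-torsor $y^p = G$. Substitute $y = 1 + (1 - \zeta_p)\xi$ and divide by $p(1 - \zeta_p)$. Since $(1 - \zeta_p)^{p-1}/p \equiv -1 \pmod \pi$, we obtain an integral equation which reduces to $\xi - \xi^p = s$. Finally, $\chi$ is non-trivial on $\boldsymbol{\mu}_p$.
\end{proof}

Because $\ell \neq p$, the sheaf $\cL_{\mathrm{AS}}$ remains non-trivial modulo $\fm$. Because $k$ is algebraically closed, the lemma also shows that $\kappa_{z'} = \kappa_z$ for all $z' \in D(K)$.

\section{Clusters and relative cohomology of a disc} \label{sec thimbles}

In this section we fix one disc $D = D(z)$ and put $Z_D = Z \cap D$. We choose a point $t = t_D \in D(K)$ whose residue disc does not meet $Z$.

\subsection{The action of inertia on paths}

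Let $\Pi$ be the maximal prime-to-$p$ quotient of the geometric fundamental group of $D \smallsetminus Z_D$ based at $t$, defined using finite \'etale covers. Paths are taken in the corresponding groupoid and are composed from right to left.

By (B3), a Galois cover of $D \smallsetminus Z_D$ of degree prime to $p$ is of Kummer type near each puncture. It extends to a thin annulus just outside $D$, where it is again of Kummer type. It therefore extends uniquely to $\aff^1 \smallsetminus Z_D$, and the extension is algebraic by GAGA. So our groupoid is identified, $I_K$-equivariantly, with the prime-to-$p$ fundamental groupoid of the algebraic curve $\aff^1 \smallsetminus Z_D$.

Given a path $\gamma_z$ from $t$ to $\tau_z$, let $g_z \in \Pi$ be the corresponding positive loop around $z$. For an ordered cluster $\fs = \{z_1 < \dots < z_r\}$, put $g_\fs = g_{z_1} \cdots g_{z_r}$. The following is the description of inertia by Dehn twists due to Hasson and Yelton \cite{HY}, who follow a method of Oda. We recall the argument, since we need tangential base points.

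\begin{prop} \label{prop Dehn}
There is an ordering of $Z_D$ in which each deep cluster is an interval, and there are paths $\gamma_z$, with the following properties.
\begin{enumerate}[(a)]
\item The elements $g_z$ freely generate the prime-to-$p$ profinite group $\Pi$.
\item If $\fs_1 \supsetneq \dots \supsetneq \fs_r$ are the deep clusters containing $z$, then for all $\sigma \in I_K$ we have
\[
\sigma(\gamma_z) = \gamma_z\, g_{\fs_r}^{m_{\fs_r} \theta(\sigma)} \cdots g_{\fs_1}^{m_{\fs_1} \theta(\sigma)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We work in the coordinate $s$. Then $Z_D \subset \cO_K$, the depth of a deep cluster $\fs$ is $\delta(\fs)$, and $\tau_z$ is a unit times $\pi^{\delta_z}$. The unit may be ignored, as its prime-to-$p$ roots lie in $K$.

Expand each $z \in Z_D$ in powers of $\pi$, using a fixed set of representatives of $k$, up to an order larger than all depths, and put the remainder into one further coefficient. Replacing $\pi$ by a variable $x$ gives polynomials $P_z \in \cO_K[x]$ with $P_z(\pi) = z$. Each difference $P_z - P_{z'}$ is $x^{v(z - z')}$ times a unit of $\cO_K[[x]]$.

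Over $S = \Spec \cO_K[[x]][1/x]$, the sections $P_z$, $t$ and $\infty$ of $\proj^1$ are disjoint, and the tangent vectors $x^{\delta_z}$ vanish nowhere. The sets of prime-to-$p$ paths from $t$ to these tangent vectors thus form pro-locally constant sheaves on $S$; see \cite[XIII]{SGA1} and \cite[\S15]{De}. By Abhyankar's lemma, the connected finite \'etale covers of $S$ are obtained by adjoining $x^{1/m}$ with $p \nmid m$. So $\sigma$ acts on the fiber at $x = \pi$ as the $\theta(\sigma)$-th power of the monodromy around $x = 0$. This monodromy can be computed over $\cc$, after embedding there the field generated by $t$ and the coefficients of the $P_z$.

As $x$ runs once around a small circle, the deep cluster $\fs$ turns $\delta(\fs)$ times. The monodromy is therefore the product of the $m_\fs$-th powers of the Dehn twists about disjoint circles enclosing the deep clusters \cite[\S2]{HY}. These twists turn a tangent vector at $z$ a total of $\sum_{\fs \ni z} m_\fs = \delta_z$ times, as does the family $x^{\delta_z}$, so no further twist about $z$ occurs.

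Now choose arcs $\gamma_z$ which meet only at $t$, which cross once each circle enclosing $z$, and which avoid the other circles. Order them by their directions at $t$, so that $g_\fs$ represents the circle around $\fs$. Then (a) holds. The twisted arc winds $m_{\fs_1}$ times around $\fs_1$, then $m_{\fs_2}$ times around $\fs_2$, and so on. This gives (b).
\end{proof}

\subsection{The action of inertia on relative cohomology}

Let $\cK$ be a constructible complex on $\Gm$ over $K$. Assume that the cohomology sheaves of $\cK \otimes^L \ff$ are locally constant on $D \smallsetminus Z_D$ with monodromy of order prime to $p$. The same then holds modulo $\fm^N$ for every $N$. Define $\phi_z$, $\varepsilon_z$ and $M_\fs$ as in \S\ref{sec intro clusters}.

\begin{prop} \label{prop thimbles}
There is an isomorphism $H^i(D, t; \cK) \cong \bigoplus_{z \in Z_D} \phi_z$ under which $\sigma \in I_K$ acts by
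\[
\Big( \prod_{\fs \subseteq Z_D \text{ deep}} M_\fs^{-m_\fs \theta(\sigma)} \Big) \circ \bigoplus_{z \in Z_D} \varepsilon_z(\sigma),
\]
with the product ordered as in Theorem \ref{thm main}.
\end{prop}

\begin{proof}
The construction will be natural in $\cK$, so we may work modulo $\fm^N$. Let $\tilde{D}$ be the tower of all pointed connected Galois covers of $D \smallsetminus Z_D$ of degree prime to $p$. In the limit, this tower has no higher cohomology with coefficients in $\ff_\ell$. In degrees $\geq 2$ this follows from (B3) and the Gysin sequence. In degree $1$ it holds because every $\ff_\ell$-torsor is trivialized higher in the tower.

Choose an injective resolution $\mathcal{I}$ of $\cK$ on $D$. Put $C = \Gamma(D, \mathcal{I})$ and $\tilde{C} = \varinjlim \Gamma(\tilde{D}, \mathcal{I})$. Then $\tilde{C} \to \cK_t$ is a quasi-isomorphism. An element of $\Phi := H^i(D, t; \cK)$ is thus represented by a pair $(\alpha, \beta)$, where $\alpha \in C^i$ is a cocycle and $\beta \in \tilde{C}^{i-1}$ satisfies $d\beta = \alpha$. The group $\Pi$ acts on $\Phi$ by $g(\alpha, \beta) = (\alpha, g\beta)$.

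The module $\phi_z$ has the same description, using small discs about $z$ and the Kummer covers of their punctured versions. In these terms, $\can_z(w) = (0, w)$, and $\var_z(\alpha, \beta)$ is the class of $g_z\beta - \beta$. A path $\gamma$ from $t$ to $\tau_z$ maps this local tower to $\tilde{D}$. Restriction then gives a map $r_\gamma : \Phi \to \phi_z$, and by construction
\begin{equation} \label{eq natural}
r_{\gamma g}(x) = r_\gamma(gx), \qquad r_{\sigma(\gamma)}(\sigma x) = \varepsilon_z(\sigma)\, r_\gamma(x) \qquad (g \in \Pi,\ \sigma \in I_K).
\end{equation}

We claim that $x \mapsto (x_z)_z := (r_{\gamma_z}(x))_z$ is an isomorphism. This map is defined on complexes. By d\'evissage, it suffices to treat sheaves supported on $Z_D$, for which the claim is clear, and complexes $Rj_*\mathcal{W}$. Here $j$ is the inclusion of $D \smallsetminus Z_D$ and $\mathcal{W}$ is the local system attached to a $\Pi$-module $W$. In this case the source complex is $\fib(R\Gamma(\Pi, W) \to W)$, which is the group of $1$-cocycles $Z^1(\Pi, W)$ placed in degree $1$. Each local complex is likewise $W$ in degree $1$, and the map evaluates a cocycle at the $g_z$. It is bijective by Proposition \ref{prop Dehn}(a).

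For $x = (\alpha, \beta)$ we have $g_z x - x = (0, g_z\beta - \beta)$. Therefore
\[
(g_z x)_{z'} = x_{z'} + \can_{z'} \var_z(x_z) \qquad (z, z' \in Z_D).
\]
It follows that the coordinates of $g_\fs x$ indexed by $\fs$ depend only on the coordinates of $x$ indexed by $\fs$, and that they agree with those of $M_\fs x$. The operator $M_\fs$ leaves the other coordinates unchanged. In particular, it has pro-order prime to $p$.

Let $M$ be the product of the operators $M_\fs^{m_\fs \theta(\sigma)}$, with each cluster applied before the clusters that it contains. By the preceding paragraph, Proposition \ref{prop Dehn}(b), and the first identity in (\ref{eq natural}), we have $r_{\sigma(\gamma_z)}(y) = (My)_z$ for all $y \in \Phi$. Take $y = \sigma x$. The second identity in (\ref{eq natural}) gives $(M\sigma x)_z = \varepsilon_z(\sigma) x_z$. Hence $\sigma$ acts by $M^{-1} \circ \bigoplus_z \varepsilon_z(\sigma)$, as claimed.
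\end{proof}

\section{Comparison of twisted and relative cohomology} \label{sec comparison}

Fix $\bar{t} \in \aff^1(k)$, and let $j$ be the inclusion of its complement. Let $\mathcal{P}$ be the abelian category of perverse $\Lambda$-sheaves on $\aff^1_k$ which are lisse at $\bar{t}$ and tamely ramified at every point of $\proj^1_k$. For $\cG \in \mathcal{P}$, put
\[
F_1(\cG) = R\Gamma(\aff^1_k, \cG \otimes \cL_{\mathrm{AS}}), \qquad F_2(\cG) = R\Gamma(\aff^1_k, j_! j^* \cG).
\]
Over $\cc$, the analogs of these functors are identified by integrating over Lefschetz thimbles. We replace this by a counting argument, whose last step is due to Lov\'asz \cite{Lo}.

\begin{lemma} \label{lemma exact}
For $\cG \in \mathcal{P}$, the map $R\Gamma_c(\aff^1_k, \cG \otimes \cL_{\mathrm{AS}}) \to F_1(\cG)$ is an isomorphism. Both $F_1(\cG)$ and $F_2(\cG)$ are concentrated in degree $0$. If $\cG$ is torsion, they have the same length.
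\end{lemma}

\begin{proof}
Suppose first that $\fm\cG = 0$, and let $b$ be the generic rank of $\cG$. All slopes of $\cG \otimes \cL_{\mathrm{AS}}$ at $\infty$ equal $1$, which gives the first assertion. Artin's vanishing theorem and its dual then place $F_1(\cG)$ in degree $0$.

Artin's theorem also places $F_2(\cG)$ in degrees $-1$ and $0$. A class in degree $-1$ is a section of $\mathcal{H}^{-1}(\cG)$ vanishing near $\bar{t}$. Such a section has finite support, and so it is zero because $\cG$ is perverse.

Let $\chi_0$ be the Euler characteristic of $\cG$. Removing the stalk at $\bar{t}$ shows that $\dim F_2(\cG) = \chi_0 + b$. The twist by $\cL_{\mathrm{AS}}$ introduces a Swan conductor $b$ at $\infty$, so the Grothendieck--Ogg--Shafarevich formula gives $\dim F_1(\cG) = \chi_0 + b$ as well.

The torsion case follows by d\'evissage. If $\cG$ is torsion-free, then $\cG \otimes^L \ff$ is perverse, and we conclude by Nakayama's lemma. Every object is an extension of a torsion-free object by a torsion object.
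\end{proof}

We may therefore regard $F_1$ and $F_2$ as exact functors to finitely generated $\Lambda$-modules.

\begin{prop} \label{prop comparison}
Let a group $\Gamma$ act on an object $\cG \in \mathcal{P}$. Then $F_1(\cG)$ and $F_2(\cG)$ are isomorphic $\Lambda[\Gamma]$-modules.
\end{prop}

\begin{proof}
Suppose first that $\cG$ is torsion. The image $R$ of $\Lambda[\Gamma]$ in $\mathrm{End}(\cG)$ is a finite ring. Let $X$ be a finite $R$-module. A presentation $R^a \to R^b \to X \to 0$ defines a morphism $\cG^b \to \cG^a$; let $\cG_X \in \mathcal{P}$ be its kernel. By exactness, we have
\[
\mathrm{Hom}_R(X, F_\nu(\cG)) = F_\nu(\cG_X) \qquad (\nu = 1, 2).
\]
By Lemma \ref{lemma exact}, the number of homomorphisms $X \to F_\nu(\cG)$ does not depend on $\nu$. This number is the sum, over submodules $X' \subseteq X$, of the number of injections $X/X' \to F_\nu(\cG)$. By induction on $\#X$, the number of injections does not depend on $\nu$ either. Taking $X = F_1(\cG)$ gives an injection $F_1(\cG) \to F_2(\cG)$. It is bijective, since the two modules have the same length.

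In general, exactness gives $F_\nu(\cG)/\fm^N = F_\nu(\cG/\fm^N\cG)$. The sets of equivariant isomorphisms modulo $\fm^N$ are thus finite and non-empty, so their inverse limit is non-empty.
\end{proof}

\begin{cor} \label{cor disc}
Let $D = D(z)$, and let $\cK$ be a constructible complex on $\Gm$ over $K$. Let $D^\circ \subseteq D$ be the locus reducing into a non-empty open subset of $\aff^1_k$, and let $t \in D^\circ(K)$. Suppose that the cohomology sheaves of $\cK \otimes^L \ff$ are locally constant on $D^\circ$ with monodromy of order prime to $p$.
\begin{enumerate}[(a)]
\item The map $R\Gamma_c(\aff^1_k, \Psi_D(\cK \otimes \cL_\chi)) \to R\Gamma(D, \cK \otimes \cL_\chi)$ is an isomorphism.
\item For each $i$, there is an isomorphism of $\Lambda[I_K]$-modules $H^i(D, \cK \otimes \cL_\chi) \cong \kappa_z \otimes H^i(D, t; \cK)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Abhyankar's lemma and purity of the branch locus, a geometric Galois cover of $D^\circ$ of degree prime to $p$ comes from an \'etale cover of its reduction. So the perverse cohomology sheaves $\cG^i$ of $\Psi_D\cK$ lie in $\mathcal{P}$, where $\bar{t}$ is the reduction of $t$, and we have $(\Psi_D\cK)_{\bar{t}} = \cK_t$. By Lemma \ref{lemma Kummer},
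\[
\Psi_D(\cK \otimes \cL_\chi) = \kappa_z \otimes \Psi_D\cK \otimes \cL_{\mathrm{AS}},
\]
with trivial action of $I_K$ on the last factor. Part (a) follows from (B2) and Lemma \ref{lemma exact}. The same two facts identify the two sides of (b) with $\kappa_z \otimes F_1(\cG^i)$ and $\kappa_z \otimes F_2(\cG^i)$. Since $I_K$ acts trivially on $\aff^1_k$, it acts on $\cG^i$ by automorphisms in $\mathcal{P}$, and Proposition \ref{prop comparison} applies.
\end{proof}

\section{Proof of Theorem \ref{thm main}} \label{sec proof}

Let $\cK = Rf_!\Lambda$, so that $R\Gamma_c(U, f^*\cL_\chi) = R\Gamma_c(\Gm, \cK \otimes \cL_\chi)$. We extend $\cK \otimes \cL_\chi$ by zero to $\proj^1$. Below, $D$ runs over the distinct discs $D(z)$ with $z \in Z$. Corollary \ref{cor disc} applies to each of them, with $D^\circ$ the complement of the residue discs meeting $Z$.

\begin{lemma} \label{lemma localization}
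The restriction map $R\Gamma(\proj^1, \cK \otimes \cL_\chi) \to \bigoplus_D R\Gamma(D, \cK \otimes \cL_\chi)$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to check this modulo $\fm$. By d\'evissage, we may replace $\cK \otimes^L \ff$ by one of its perverse cohomology sheaves $P$. The monodromy of $P$ on each $D \smallsetminus Z$ still has order prime to $p$.

The discs $D$ are disjoint. So there is a proper model of $\proj^1$ over $\cO_K$ whose special fiber contains their reductions as disjoint open affine lines. Taking nearby cycles on this model gives maps
\[
\bigoplus_D R\Gamma_c\big(\aff^1_k, \Psi_D(P \otimes \cL_\chi)\big) \to R\Gamma_c(\Gm, P \otimes \cL_\chi) \to \bigoplus_D R\Gamma(D, P \otimes \cL_\chi).
\]
Their composite is an isomorphism by Corollary \ref{cor disc}(a). The second map is therefore the projection onto a direct summand.

The middle complex lies in degrees $\geq 0$ by Artin's theorem. Its only possible cohomology in positive degree is the space of coinvariants of the local system $\mathcal{H}^{-1}(P) \otimes \cL_\chi$ on $\Gm \smallsetminus Z$. If this space were non-zero, then $\cL_\chi^{-1} \otimes \ff$ would be a quotient of $\mathcal{H}^{-1}(P)$. This is impossible, since its monodromy on each $D$ has order $p$ by Lemma \ref{lemma Kummer}. The middle complex is thus concentrated in degree $0$.

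It remains to compare Euler characteristics. We are in characteristic $0$ and $\Gm$ has Euler characteristic $0$. So the Euler characteristic of the middle complex is the sum over $z \in Z$ of those of $\fib(P_z \to P_{\tau_z})$. By Corollary \ref{cor disc}(b) and Proposition \ref{prop thimbles}, the right-hand complex has the same Euler characteristic. The complementary summand is therefore zero.
\end{proof}

The map in Lemma \ref{lemma localization} is $I_K$-equivariant. Combining it with Corollary \ref{cor disc}(b), we get an isomorphism of $\Lambda[I_K]$-modules
\[
H^i_c(U, f^*\cL_\chi) \cong \bigoplus_{D = D(z)} \kappa_z \otimes H^i(D, t_D; \cK).
\]
Each deep cluster lies in a single disc, and $\kappa_z$ depends only on the disc containing $z$. Applying Proposition \ref{prop thimbles} to each summand now gives (\ref{eq main}). \qed

\section{Covers branched along pairs of hyperplanes} \label{sec pairs}

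We now prove Theorem \ref{thm pairs}. For $w \in \proj^1$, let $H_i(w)$ be the hyperplane $a_i + wq_i = 0$, with $H_i(\infty)$ given by $q_i = 0$. The hyperplanes of the $i$-th pair are $H_i(0)$ and $H_i(\lambda_i)$. The components of $A$ and $B$ are $A_i = H_i(0)$ and $B_i = H_i(1)$. Let $N_i = \{a_i = q_i = 0\}$ be the base locus of the pencil. We write $A_I$, $B_I$, $N_I$ for the intersections over $i \in I$. Let $T$ be the closed disc $|w| \leq 1$.

A polynomial whose constant term has strictly smaller valuation than its other coefficients has constant absolute value on the closed unit polydisc. So Definition \ref{dfn separated} says that, for disjoint $I, J$ with $\#I + 2\#J = n + 1$,
\begin{equation} \label{eq constant}
v\big(\det((a_i + w_i q_i)_{i \in I}, a_J, q_J)\big) \text{ is finite and independent of } w \in T^I.
\end{equation}
It follows that for any disjoint $I, J$ and any $w \in T^I$, the linear space $N_J \cap \bigcap_{i \in I} H_i(w_i)$ has codimension $\#I + 2\#J$, or is empty if this number exceeds $n$. In particular, the $2h + 2$ hyperplanes $A_i, B_i$ are in general position.

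\subsection{Removing the cover}

Let $X \subset \proj^n \times (\proj^1)^{h+1}$ be the variety of points $(x, w)$ with $x \in H_i(w_i)$ for all $i$. On the $i$-th projective line we consider two complexes.
\begin{itemize}
\item The sheaf $\cL_i$ is the pullback of $\cL_{\chi_i}$ by $w \mapsto 1 - \lambda_i/w$, extended by zero.
\item The complex $\cA$ is the constant sheaf $\Lambda$ on $\proj^1 \smallsetminus \{0, 1\}$, extended by derived direct image at $0$ and by zero at $1$.
\end{itemize}
Neither has any cohomology on $\proj^1$. For a choice of $\cG_i \in \{\cL_i, \cA\}$ for each $i$, put
\[
V(\cG_0, \dots, \cG_h) = R\Gamma\Big(X, \bigotimes_i w_i^*\cG_i\Big).
\]

We first compute this by pushing forward to $\proj^n$. By the K\"unneth formula, we obtain a tensor product of $h + 1$ complexes. The $i$-th factor vanishes on $N_i$, because $\cG_i$ is acyclic. Away from $N_i$ it is the pullback of $\cG_i$ by the smooth map $w_i = -a_i/q_i$. Since $1 - \lambda_i/w_i = b_i/a_i$, and since $A \cup B$ has normal crossings, we get
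\begin{equation} \label{eq ends}
V(\cL_0, \dots, \cL_h) = R\Gamma_c(U, \cL), \qquad V(\cA, \dots, \cA) = R\Gamma(\proj^n \smallsetminus A, B \smallsetminus A; \Lambda).
\end{equation}

We may also push forward to the $i$-th line. This gives $V(\cG_0, \dots, \cG_h) = R\Gamma(\proj^1, \cK_i \otimes \cG_i)$, where $\cK_i = Rw_{i*} \bigotimes_{j \neq i} w_j^*\cG_j$.

\begin{lemma} \label{lemma constant}
For each $N$, the cohomology sheaves of $\cK_i \otimes^L \Lambda/\fm^N$ are geometrically constant on $T$.
\end{lemma}

\begin{proof}
We work analytically over $\cc_K$. By (B3), an extension of constant sheaves on $T$ is constant. We may therefore take coefficients in $\ff$ and argue by d\'evissage.

On the complement of $T$, each $\cG_j$ is isomorphic to the constant sheaf $\ff$; for $\cL_j$ this follows from Lemma \ref{lemma Kummer}. So $\cG_j$ lies in the triangulated category generated by the constant sheaf on $\proj^1$ and by complexes supported on $T$. We may thus replace each $\cG_j$ with $j \neq i$ by one of these. Let $I$ consist of $i$ and of those $j$ for which we have a complex supported on $T$, and let $w_I : X \to (\proj^1)^I$ be the projection.

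Consider the direct image of $\ff$ from $X$ to $\proj^n \times (\proj^1)^I$. It is an iterated extension of shifts of the constant sheaves on the subvarieties
\[
\Big\{(x, w) : x \in N_J \cap \bigcap_{j \in I} H_j(w_j)\Big\}, \qquad J \cap I = \varnothing.
\]
By (\ref{eq constant}), over a Zariski neighborhood of $T^I$ each of these is empty or is a projective bundle. Hence $Rw_{I*}\ff$ is an iterated extension of shifts of constant sheaves on $T^I$.

By the projection formula and base change, $\cK_i|_T$ is then an iterated extension of shifts of the constant complex with value $R\Gamma\big((\proj^1)^{I \smallsetminus \{i\}}, \boxtimes_{j \in I \smallsetminus \{i\}} \cG_j\big)$. The lemma follows.
\end{proof}

\begin{prop} \label{prop replace}
For every degree $\mu$, the $\Lambda[I_K]$-modules $H^\mu(\proj^1, \cK_i \otimes \cL_i)$ and $H^\mu(\proj^1, \cK_i \otimes \cA)$ are isomorphic.
\end{prop}

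\begin{proof}
Let $D$ be the closed disc $|w| \geq 1$ about $\infty$, and let $O \subset T$ be the complementary open disc. The map $w \mapsto 1 - \lambda_i/w$ identifies $D$ with $D(1)$. Let $j$ be the inclusion of $\proj^1 \smallsetminus \{0\}$.

Each of $\cL_i$ and $Rj_*\Lambda$ has the same cohomology on $\proj^1$ as on $D$: it is zero for the first, by Lemma \ref{lemma Kummer}, and it is $\Lambda$ for the second. So neither has compactly supported cohomology on $O$. By Lemma \ref{lemma constant}, this remains true after tensoring with $\cK_i$. Hence
\[
H^\mu(\proj^1, \cK_i \otimes \cL_i) = H^\mu(D, \cK_i \otimes \cL_i), \qquad H^\mu(\proj^1, \cK_i \otimes \cA) = H^\mu(D, t; \cK_i),
\]
where $t$ is the point $w = 1$. By Lemma \ref{lemma constant} again, Corollary \ref{cor disc}(b) applies with $D^\circ = D \cap T$. As $\kappa_1$ is trivial, it gives the required isomorphism.
\end{proof}

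Applying Proposition \ref{prop replace} for $i = 0, \dots, h$ in turn and using (\ref{eq ends}), we obtain the isomorphism in Theorem \ref{thm pairs}(a), in every degree. The vanishing outside degree $n$ is shown next.

\subsection{The graded pieces}

Tate twists are trivial over $K$, and we suppress them using the $\zeta_m$. The relative cohomology is the abutment of the spectral sequence
\[
E_1^{\mu, r} = \bigoplus_{\#J = \mu} H^r(B_J \smallsetminus A, \Lambda).
\]
For hyperplanes in general position, $H^r(B_J \smallsetminus A, \Lambda)$ equals $\bigwedge^r E_0$ for $r \leq n - \#J$ and vanishes otherwise. Here $u_{i'} - u_i$ is the Kummer class of $a_{i'}/a_i$. The $r$-th row is therefore $\bigwedge^r E_0$ tensored with the complex
\[
\Lambda \to E \to \dots \to \textstyle\bigwedge^{n-r} E,
\]
whose differential is the wedge product with $u_0 + \dots + u_h$. This complex is exact except at its last term, where the cohomology is $\bigwedge^{n-r} \bar{E}$. So the abutment is concentrated in degree $n$ and has the stated graded pieces, with trivial action of $I_K$.

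It remains to prove (\ref{eq pairs}), which we reduce to the case of a line. For sets of indices $I', J$, let $V_{I', J}$ be the middle cohomology of $A_{I'} \cap B_J$ minus the remaining $A_i$, relative to the remaining $B_j$. The description above applies to it as well. We use two kinds of $I_K$-equivariant maps.
\begin{itemize}
\item The coboundary $V_{I', J} \to V_{I', \varnothing}$ preserves the filtration. On graded pieces it is the wedge product with $u_J$ on the second factor.
\item The residue $V_{\varnothing, J} \to V_{I', J}$ lowers the filtration by $\#I'$. On graded pieces it is contraction of the first factor with the coordinates indexed by $I'$.
\end{itemize}
These descriptions hold, and the two maps commute, up to signs depending only on degrees.

Fix $I$ and $J$ as in (\ref{eq pairs}), with $r \geq 1$. The class $\partial u_I \otimes u_J$ is the coboundary of $\partial u_I \otimes 1 \in \gr_r V_{\varnothing, J}$. An element of $\gr_{r-1} V_{\varnothing, \varnothing}$ is determined by its residues for the sets $I'$ of size $r - 1$. So it suffices to compare these residues.

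If $I' \not\subset I$, then the residues of $\partial u_I$ and of all the $\partial u_{I \smallsetminus \{i_\nu\}}$ vanish, and there is nothing to prove. Otherwise write $I = I' \cup \{i, i'\}$. As both sides are alternating in the indices, we may list $I'$ first, followed by $i$ and $i'$. The residue of $\partial u_I$ is then $(-1)^{r-1}(u_{i'} - u_i)$. Up to this sign, it is the Kummer class of $a_{i'}/a_i$ on the line $L = A_{I'} \cap B_J$.

Lifting this class to $V_{I', J}$ amounts to choosing roots of the values of $a_{i'}/a_i$ at the points $L \cap B_j$ for $j \notin J$. Up to a universal sign, $\sigma - 1$ therefore sends it to $\theta(\sigma)$ times the vector of valuations of those values. By Cramer's rule, writing $b'_j = a_j + q_j$, the value at $L \cap B_j$ is
\[
\det(a_{I'}, a_{i'}, b'_J, b'_j) \big/ \det(a_{I'}, a_i, b'_J, b'_j).
\]

Now let $\#I_1 + \#J_1 = n + 1$, and replace each $b'_j$ by $b_j = a_j + \lambda_j q_j$ in $\det(a_{I_1}, b'_{J_1})$. For $j \in I_1 \cap J_1$, this multiplies the determinant by $\lambda_j$. For $j \in J_1 \smallsetminus I_1$, it does not change the valuation, by (\ref{eq constant}). Thus $v(\det(a_{I_1}, b'_{J_1})) = m(I_1, J_1)$, and our vector of valuations is
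\[
\big( m(I \smallsetminus \{i\}, J \cup \{j\}) - m(I \smallsetminus \{i'\}, J \cup \{j\}) \big)_{j \notin J}.
\]
After multiplying by $\theta(\sigma)$ and applying the coboundary, this is the residue of the right-hand side of (\ref{eq pairs}). The formula therefore holds up to a sign depending only on $n$ and $r$. These signs are absorbed into the identifications of the successive graded pieces, which completes the proof of Theorem \ref{thm pairs}. \qed

\end{document}
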